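\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\perm}{{\boldsymbol\pi}}
\DeclareMathOperator{\sgn}{sgn}

\title{Reconstructing Liouville quantum gravity surfaces from permutons:\\ arbitrary couplings of the two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

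\begin{document}
\maketitle

\begin{abstract}
Two space-filling Schramm--Loewner evolutions (SLEs) on a Liouville quantum gravity sphere define a random permuton. Borga and Gwynne proved that, for two particular couplings of the curves, this permuton determines the curve-decorated sphere up to reflection. We treat all couplings, and we allow the second curve to be any Peano curve, even one which depends on the surface.

Call an arc a \emph{seam} if neither curve crosses it. We prove that the support of the permuton determines each component of the complement of the closure of the seams, and so the whole sphere when there is no seam. There is no seam in any coupling of two SLEs with different parameters, nor in any non-trivial coupling through correlated Gaussian free fields.

We also show that it is not enough for the curves to have no segment in common. For every $\kappa>4$ we couple two SLE$_\kappa$ curves so that the closure of the seams has zero quantum area and yet the permuton does not determine the curve-decorated sphere.
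\end{abstract}

\tableofcontents

\section{Introduction}

A permuton is a probability measure on $[0,1]^2$ whose two marginals are Lebesgue measure. Such measures are the continuum limits of large permutations; see~\cite{BFW26} for a survey. One important family comes from random geometry: draw two space-filling curves on a Liouville quantum gravity (LQG) surface and compare the orders in which they visit its points~\cite{Bor23,BGS22}. We first describe this construction in the generality that we need.

\medskip

Let $\mu$ be a non-atomic Borel probability measure on $\C$ with full support. A \textbf{Peano curve} for $\mu$ is a continuous map $\eta$ from $[0,1]$ to the Riemann sphere $\Chat$ which pushes Lebesgue measure forward to $\mu$ and visits $\mu$-almost every point exactly once. Points visited once are called \textbf{simple} and the others \textbf{multiple}. The permuton of two Peano curves $\eta_1,\eta_2$ for $\mu$ is
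\[
\perm:=\text{law of }\big(\eta_1^{-1}(z),\eta_2^{-1}(z)\big)\text{ when $z$ is sampled from $\mu$}.
\]
We denote its closed support by $\Sigma$.

Throughout, $\gamma\in(0,2)$ and $Q=2/\gamma+\gamma/2$. We let $h$ be the field of a unit area $\gamma$-quantum sphere with its three marked points at $0,1,\infty$, and $\mu_h$ its area measure. By an SLE$_\kappa$ we mean a whole-plane space-filling SLE$_\kappa$ from $\infty$ to $\infty$, with $\kappa>4$, which is sampled independently of $h$ and then parametrized by $\mu_h$-mass. It is a.s.\ a Peano curve for $\mu_h$. Statements about independence of curves always refer to the curves modulo parametrization.

Borga and Gwynne~\cite[Theorem 1.1]{BG24} proved that $\Sigma$ determines the curve-decorated quantum surface $(\C,h,\infty,\eta_1,\eta_2)$ up to complex conjugation when $(\eta_1,\eta_2)$ is a pair of SLEs, independent of $h$, of one of two kinds:
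\begin{itemize}
\item the curves are independent, as for the \emph{meandric permuton}~\cite{BGS22};
\item the curves are counterflow lines of one Gaussian free field (GFF) whose angles are neither equal nor opposite, as for the \emph{skew Brownian permutons}~\cite{Bor23}.
\end{itemize}
In each case their proof analyzes how one curve approaches the multiple points of the other, using the specific coupling. Some restriction is needed, since $\Sigma$ is the diagonal when $\eta_1=\eta_2$. The purpose of this paper is to identify the obstruction and to say what $\Sigma$ determines with no assumption on the coupling.

\subsection{Main results: permutons determine the surface away from the seams}

\begin{defn}\label{def:seam}
A \textbf{chart} is a homeomorphism from the open unit disk onto an open set $D\subset\C$. We write $\alpha$ for the image of $(-1,1)$ and $D^+,D^-$ for the images of the upper and lower open half-disks. A curve \textbf{crosses} the chart if one of its segments stays in $D$ and meets both $D^+$ and $D^-$. If neither $\eta_1$ nor $\eta_2$ crosses the chart, we call $\alpha$ a \textbf{seam}. We let $\cS$ be the closure in $\Chat$ of the union of all seams.
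\end{defn}

The set $\cS$ does not depend on the parametrizations. By shrinking the chart, one sees that $\cS$ meets an open set exactly when this open set contains the chart of some seam.

\begin{thm}\label{thm:main}
Let $\gamma\in(0,2)$ and $\kappa_1>4$. Let $\eta_1$ be an SLE$_{\kappa_1}$, and let $\eta_2$ be any Peano curve for $\mu_h$, coupled with $(h,\eta_1)$ in any way. Almost surely:
\begin{enumerate}
\item $\Sigma$ determines each connected component of $\C\setminus\cS$, as a quantum surface decorated by the two parametrized curves, up to complex conjugation;
\item $\Sigma$ determines whether there is a seam, and if there is none it determines $(\C,h,\infty,\eta_1,\eta_2)$ up to complex conjugation.
\end{enumerate}
More precisely, there is a set $\Omega$, depending only on $(\gamma,\kappa_1)$, which a.s.\ contains $(h,\eta_1)$ and has the following property. Let $(h,\eta_1),(\wt h,\wt\eta_1)\in\Omega$, and let $\eta_2,\wt\eta_2$ be any Peano curves for $\mu_h,\mu_{\wt h}$ such that $\Sigma=\wt\Sigma$. Then $\eta_i^{-1}(\C\setminus\cS)=\wt\eta_i^{\,-1}(\C\setminus\wt\cS)$ for $i=1,2$, and there is a homeomorphism $\phi:\C\setminus\cS\to\C\setminus\wt\cS$, conformal or anticonformal on each component, such that
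\begin{equation}\label{eq:main}
\wt\eta_i=\phi\circ\eta_i\ \text{ on }\eta_i^{-1}(\C\setminus\cS),
\qquad h=\wt h\circ\phi+Q\log|\phi'|\ \text{ on }\C\setminus\cS.
\end{equation}
\end{thm}

Assertions 1 and 2 follow from the last statement, applied to two samples which are conditionally independent given $\Sigma$. Since $\Omega$ does not involve $\eta_2$, one reconstruction map serves for all couplings. The next theorem shows that seams are exceptional.

\begin{thm}\label{thm:noseam}
Let $\eta_1$ be an SLE$_{\kappa_1}$. In each of the following cases there is a.s.\ no seam.
\begin{enumerate}
\item\label{case:kappa} $\eta_2$ is an SLE$_{\kappa_2}$ with $\kappa_2\ne\kappa_1$, and the coupling is arbitrary.
\item\label{case:indep} $\eta_2$ is any Peano curve, independent of $\eta_1$, whose multiple points have zero Lebesgue measure.
\item\label{case:angle} $\eta_1$ and $\eta_2$ are the SLE$_{\kappa_1}$ counterflow lines, with angles $0$ and $\theta$, of two whole-plane GFFs $\wh h_1$ and $\wh h_2$. The coupling of the fields is arbitrary, and $\theta$ lies outside a countable set which depends only on their joint law.
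\item\label{case:gauss} The curves are as in case~\ref{case:angle}, the fields are Gaussian with correlation $\varrho\in[-1,1]$ (see Section~\ref{sec:sle}), and $(\varrho,\theta)\notin\{1\}\times\pi\mathbb Z$.
\end{enumerate}
\end{thm}

In the excluded case of item~\ref{case:gauss}, $\eta_2$ is $\eta_1$ or its time reversal, and $\Sigma$ is deterministic. We thus get two complete classifications.

\begin{cor}\label{cor:class}
Let $\gamma\in(0,2)$ and $\kappa_1,\kappa_2>4$.
\begin{enumerate}
\item The set $\Sigma$ determines $(\C,h,\infty,\eta_1,\eta_2)$ up to complex conjugation for \emph{every} coupling of an SLE$_{\kappa_1}$ and an SLE$_{\kappa_2}$ if and only if $\kappa_1\ne\kappa_2$.
\item If $\kappa_1=\kappa_2$, it does so for the coupling with correlation $\varrho$ and angle $\theta$ if and only if $\eta_2$ is neither $\eta_1$ nor its time reversal.
\end{enumerate}
\end{cor}

Theorem 1.1 of~\cite{BG24} corresponds to the independent coupling in the first assertion and to $\varrho\in\{0,1\}$ in the second.

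If the two curves trace a common segment, in the same or in opposite directions, then the corresponding part of $\Sigma$ is a line segment. It is natural to guess that the permuton determines the decorated surface whenever this does not happen. The guess is false.

\begin{thm}\label{thm:counter}
Let $\kappa>4$ and $\gamma=4/\sqrt\kappa$. There is a pair $(\eta_1,\eta_2)$ of SLE$_\kappa$ curves, jointly independent of $h$, such that almost surely:
\begin{enumerate}
\item $\mu_h(\cS)=0$, and in particular the curves have no common segment;
\item the conditional law given $\perm$ of $(\C,h,\infty,\eta_1)$, viewed up to complex conjugation, has no atoms.
\end{enumerate}
\end{thm}

In this example Theorem~\ref{thm:main} recovers pieces of the surface of total area one, and the permuton does not say how to assemble them. So the first assertion of Theorem~\ref{thm:main} cannot be upgraded to the whole surface, even when $\cS$ is negligible.

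\begin{remark}
Absence of seams is necessary and sufficient for topological reconstruction (Theorem~\ref{thm:glue} below). We do not claim that it is necessary for the surface to be a measurable function of $\Sigma$ under a given coupling. We also leave open whether there is an example as in Theorem~\ref{thm:counter} with $\gamma^2\ne16/\kappa$, or one whose law is invariant under translation and scaling.
\end{remark}

\subsection{Proof strategy and intermediate results: gluing the two axes along the support}

We recover the topology first, by a deterministic argument which needs no classification of multiple points. Let $\mathcal A$ be the set of continuous functions $\Sigma\to\mathbb R$ which are constant on every horizontal and every vertical slice of $\Sigma$. The \textbf{gluing} $\cX$ of $\Sigma$ is the quotient of $\Sigma$ in which two points are identified when no function in $\mathcal A$ separates them. It is a compact metrizable space which depends only on $\Sigma$. It plays the role that the topological mating of two trees plays in~\cite{DMS21}.

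The quotient map factors through each coordinate projection, which gives continuous surjections $q_1,q_2:[0,1]\to\cX$. Since $\eta_1(t)=\eta_2(s)$ for $(t,s)\in\Sigma$, there is a continuous surjection
\[
p:\cX\to\Chat\qquad\text{with}\qquad p\circ q_1=\eta_1,\quad p\circ q_2=\eta_2 .
\]
Let $\cX^\circ$ be the set of points of $\cX$ with an open neighborhood homeomorphic to $\C$. An \textbf{arc} is a homeomorphic image of $[0,1]$ in $\C$. A Peano curve is \textbf{tame} if it visits each point finitely many times and its multiple points in $\C$ are covered by countably many arcs. SLE is a.s.\ tame.

\begin{thm}\label{thm:glue}
Let $\eta_1,\eta_2$ be Peano curves for the same measure, with $\eta_1$ tame. Then $\cX^\circ=p^{-1}(\Chat\setminus\cS)$, and $p$ is a homeomorphism from $\cX^\circ$ onto $\Chat\setminus\cS$. Moreover, the following are equivalent.
\begin{enumerate}[(a)]
\item There is no seam.
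\item $\cX$ is homeomorphic to a sphere.
\item Every pair of Peano curves with the same permuton and a tame first curve is the image of $(\eta_1,\eta_2)$ under a homeomorphism of $\Chat$.
\end{enumerate}
\end{thm}

We then recover the conformal structure and the field by a local and pathwise form of~\cite[Theorem 1.7]{BG24}.

\begin{prop}\label{prop:local}
Let $\gamma\in(0,2)$ and let $\eta$ be an SLE$_\kappa$. There is a set $\Omega$ which a.s.\ contains $(h,\eta)$ and has the following property. Let $(h,\eta),(\wt h,\wt\eta)\in\Omega$ and let $V,\wt V\subset\C$ be open sets with $T:=\eta^{-1}(V)=\wt\eta^{\,-1}(\wt V)$. Suppose that, for $s,t\in T$, we have $\eta(s)=\eta(t)$ if and only if $\wt\eta(s)=\wt\eta(t)$. Then $\phi=\wt\eta\circ\eta^{-1}:V\to\wt V$ is a homeomorphism, it is conformal or anticonformal on each component, and $h=\wt h\circ\phi+Q\log|\phi'|$ on $V$.
\end{prop}

As in~\cite{BG24}, the input is the convergence of random walk on SLE cells to Brownian motion, due to Gwynne, Miller and Sheffield~\cite{GMS21}. We use the mean value property in place of a Tutte embedding, so that nothing has to be known about $\partial V$.

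Section~\ref{sec:background} collects background. Theorem~\ref{thm:glue} is proved in Section~\ref{sec:glue}, Proposition~\ref{prop:local} and Theorem~\ref{thm:main} in Section~\ref{sec:local}, and Theorem~\ref{thm:noseam} in Section~\ref{sec:noseam}. In Section~\ref{sec:counter} we prove Theorem~\ref{thm:counter}. There we cut $\eta_1$ into its excursions on the two sides of a flow line and obtain $\eta_2$ by resampling inside each excursion. The permuton sees each excursion only up to reflection, and so does not record on which side it lies.

\section{Background on space-filling SLEs and LQG}\label{sec:background}

All probability spaces are complete. Events defined by the existence of a chart are analytic, hence measurable.

\subsection{Flow lines and multiple points of space-filling SLEs}\label{sec:sle}

Let $\kappa>4$ and $\chi=\sqrt\kappa/2-2/\sqrt\kappa$. Let $\wh h$ be a whole-plane GFF modulo $2\pi\chi\mathbb Z$, and let $\beta^L_z,\beta^R_z$ be its flow lines from $z$ with angles $\pm\pi/2$. Miller and Sheffield~\cite{MS17} use these flow lines to construct an SLE$_\kappa$ curve $\eta$, the \textbf{counterflow line} of $\wh h$. The counterflow line with angle $\theta$ is that of $\wh h+\chi\theta$; adding $\pi$ to the angle reverses time. The counterflow line of $\wh h(e^{ia}\cdot)-\chi a$ is $e^{-ia}\eta$, and the law of $\eta$ is invariant under complex affine maps. We use the following known facts.

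\begin{enumerate}[(i)]
\item\label{f:simple} A fixed point $z$ is a.s.\ simple. If $\tau_z$ is its hitting time, then $\beta_z^L\cup\beta_z^R$ is the common boundary of $\eta([0,\tau_z])$ and $\eta([\tau_z,1])$.

\item\label{f:tame} Almost surely, each point is visited finitely many times~\cite[Theorem 6.3]{GHM20}, and each multiple point in $\C$ lies on $\beta_z^L$ or $\beta_z^R$ for some other point $z\in\mathbb Q^2$~\cite[Lemma 8.11]{DMS21}. These flow lines are whole-plane SLE$_{16/\kappa}(2-16/\kappa)$ curves. They return to a point only after winding around their starting point, so they are locally injective~\cite{MS17}. A \textbf{basic arc} is the image of a compact time interval with rational endpoints on which one of them is injective. The countably many basic arcs cover the multiple points in $\C$, so $\eta$ is tame.

\item\label{f:arc} Almost surely, every subarc of a basic arc has Hausdorff dimension $1+2/\kappa$, by~\cite{Bef08} and local absolute continuity. Every basic arc also contains a \textbf{merge point}, that is, a point where two flow lines of the same angle from rational points merge. Indeed, these are the branch points of two trees coded by Brownian motions~\cite[Section 8.2]{DMS21}.

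\item\label{f:merge} Fix two angles whose difference is not in $\pi\mathbb Z$. Almost surely, every merge point of the counterflow line of $\wh h$ with one angle is a simple point of the counterflow line with the other angle (\cite[Lemma 3.3]{BG24} and time reversal).

\item\label{f:local} Let $V$ be a deterministic open set. Then $\wh h|_V$ a.s.\ determines a flow line from a fixed point until it leaves $V$. It also determines the collection of unparametrized segments of $\eta$ in any fixed disk with closure in $V$. See~\cite{MS17} and~\cite[Section 2]{GMS19}.

\item\label{f:markov} Fix $z\ne w$. On $\{\tau_z<\tau_w\}$ put $C=\eta([\tau_z,\tau_w])$, and condition on the four flow lines from $z,w$ and on the field outside the interior of $C$. This determines $\eta$ outside $[\tau_z,\tau_w]$ and the order in which it fills the components of the interior of $C$. In these components the fields are independent GFFs with flow line boundary data. The corresponding curves are independent chordal space-filling SLE$_\kappa(\kappa/2-4;\kappa/2-4)$ processes, with force points where the boundary shared with the past meets the boundary shared with the future~\cite[Theorem 1.11 and Section 4.3]{MS17}. In particular, their conditional law is covariant under conformal and anticonformal maps.
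\end{enumerate}

To \textbf{resample} $[\tau_z,\tau_w]$ means to replace $\wh h$ by a conditionally independent copy under the conditioning in (\ref{f:markov}).

Finally we define fields $\wh h_1,\wh h_2$ which are \textbf{Gaussian with correlation} $\varrho$. For $\varrho=\pm1$ we take $\wh h_2=\pm\wh h_1$. For $|\varrho|<1$ we take independent whole-plane GFFs $\Phi,\Phi'$ modulo additive constants. We then turn $\Phi$ and $\varrho\Phi+\sqrt{1-\varrho^2}\,\Phi'$ into fields modulo $2\pi\chi\mathbb Z$ by choosing the two constants independently and uniformly.

\subsection{The quantum sphere and random walk on SLE cells}

We refer to~\cite{BP24} for LQG. By~\cite{AHS17}, the law of $h$ is absolutely continuous with respect to that of $h^{\C}+g$. Here $h^{\C}$ is a whole-plane GFF, and $g$ is a random function which is continuous on $\C$ apart from logarithmic singularities at $0$ and $1$. Given the surface $(\C,h,\infty)$, the marked point $0$ is a sample from $\mu_h$~\cite{AHS17,DMS21}. The choice of embedding does not matter in Theorem~\ref{thm:main}, because the law of $\eta_1$ is affine invariant and $\eta_2$ may depend on $h$.

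Let $\eta$ be an SLE$_\kappa$. The graph $\mathcal G^n$ has vertex set $(0,1]\cap\frac1n\mathbb Z$, and the \textbf{cell} of a vertex $x$ is $\eta([x-1/n,x])$. Two distinct vertices are adjacent when the intersection of their cells contains a connected set with more than one point. The \textbf{embedded walk} is the image under $\eta$ of simple random walk on $\mathcal G^n$.

\begin{prop}[{\cite[Theorem 3.4]{GMS21}, in the form of \cite[Proposition 5.4]{BG24}}]\label{prop:rw}
Let $\gamma\in(0,2)$, $\kappa>4$, and let $K$ be a closed disk. Consider the vertices whose cells have interior meeting $K$. Start the embedded walk from such a vertex $x$, stop it when it leaves this set of vertices, and interpolate linearly. Compare its conditional law given $(h,\eta)$ with the law of Brownian motion from $\eta(x)$ stopped on leaving $K$. Their Prokhorov distance, for curves modulo parametrization, tends to zero in probability as $n\to\infty$, uniformly in $x$.
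\end{prop}

\section{The support of the permuton and the seams of the two curves}\label{sec:glue}

This section is deterministic. We fix Peano curves $\eta_1,\eta_2$ for a measure $\mu$, with $\eta_1$ tame. Since $p^{-1}(z)=q_1(\eta_1^{-1}(z))=q_2(\eta_2^{-1}(z))$, the fibers of $p$ are finite. Moreover, every point of
\[
N:=\{z\in\Chat:\ \#p^{-1}(z)\ge2\}
\]
is multiple for both curves. Call $x\in\cX$ \textbf{lone} if $p(x)\notin N$. The point $q_1(t)$ is lone for almost every $t$, so lone points are dense in $\cX$.

\subsection{The gluing fails exactly along the seams}

For a Peano curve $\eta$ and a non-empty relatively open interval $I\subset[0,1]$, let
\begin{equation}\label{eq:OI}
O_I(\eta):=\Chat\setminus\eta([0,1]\setminus I)
\end{equation}
be the set of points visited only during $I$. It is an open subset of $\eta(I)$. It contains every simple point of $\eta(I)$, so it is not empty.

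\begin{lem}\label{lem:dense}
For every chart, the pairs $(t,s)\in\Sigma$ with $\eta_1(t)\notin\alpha$ are dense in $\Sigma$.
\end{lem}

\begin{proof}
An open rectangle $I\times J$ which meets $\Sigma$ has positive mass. So some point which is simple for both curves lies in the open set $O_I(\eta_1)\cap O_J(\eta_2)$. Since $\alpha$ has empty interior, this set contains a point $\eta_1(t)\notin\alpha$. Choose $s$ with $(t,s)\in\Sigma$, which is possible as the marginals are uniform. Then $\eta_2(s)=\eta_1(t)$, so $(t,s)\in I\times J$.
\end{proof}

Suppose that neither curve crosses a given chart. The image of each component of $\eta_i^{-1}(D)$ has non-empty interior, so it meets exactly one of $D^+,D^-$. Recording which one gives locally constant functions
\[
\sigma_i:\eta_i^{-1}(D)\to\{+1,-1\},\qquad i=1,2 .
\]
Approaching $y\in\alpha$ from either side and using compactness, we find times $t^+,t^-$ with
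\begin{equation}\label{eq:twosides}
\eta_1(t^+)=\eta_1(t^-)=y,\qquad \sigma_1(t^\pm)=\pm1 .
\end{equation}

\begin{lem}\label{lem:N}
Every seam is contained in $N$, and $\overline N=\cS$.
\end{lem}

\begin{proof}
Let $\alpha$ be a seam. If $(t,s)\in\Sigma$ and $\eta_1(t)\in D\setminus\alpha$, then clearly $\sigma_1(t)=\sigma_2(s)$. By Lemma~\ref{lem:dense}, the same holds whenever $\eta_1(t)\in D$. Define $f$ on $\Sigma$ by
\[
f(t,s)=\sigma_1(t)\operatorname{dist}(\eta_1(t),\Chat\setminus D)=\sigma_2(s)\operatorname{dist}(\eta_2(s),\Chat\setminus D)
\]
if $\eta_1(t)\in D$, and by $f=0$ otherwise. Here the distance is spherical. Then $f\in\mathcal A$, and $f$ separates $q_1(t^+)$ from $q_1(t^-)$ for the times in~\eqref{eq:twosides}. Hence $\alpha\subset N$.

It remains to find a seam in every neighborhood of a point $z\in N$. The fiber $p^{-1}(z)$ is finite, so it is covered by two disjoint open sets $W_1,W_2\subset\cX$ which both meet it. By compactness, $p^{-1}(B)\subset W_1\cup W_2$ for every small enough open disk $B$ around $z$. Put $F_j=p(W_j\cap p^{-1}(B))$. Since $p$ is a closed map, $F_1$ and $F_2$ are relatively closed in $B$. They cover $B$, and
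\[
z\in K:=F_1\cap F_2\subset N .
\]
Thus $B\setminus K$ is the disjoint union of the open sets $B\setminus F_1$ and $B\setminus F_2$. As lone points are dense in $W_1$ and in $W_2$, both open sets accumulate at every point of $K$. A punctured disk is connected, so $K$ has no isolated point. In particular $K\cap\C\ne\emptyset$.

The locally compact set $K\cap\C$ is covered by countably many arcs, because $\eta_1$ is tame. By Baire's theorem there is an open set $B'\subset B\cap\C$ such that $K\cap B'$ is non-empty and lies in one of these arcs. By the Schoenflies theorem, some homeomorphism of $\C$ maps this arc into $\mathbb R$. In these coordinates take a small disk centered at a point of $K\cap B'$. We obtain a chart with $D\subset B'$ and $\emptyset\ne K\cap D\subset\alpha$.

Each of the connected sets $D^+,D^-$ lies in $B\setminus F_1$ or in $B\setminus F_2$. Both of these open sets meet $D$, so one contains $D^+$ and the other contains $D^-$. Now let $J$ be an interval with $\eta_i(J)\subset D$. The connected set $q_i(J)$ lies in $W_1$ or in $W_2$, so $\eta_i(J)$ lies in $F_1$ or in $F_2$. It therefore misses one of $D^+,D^-$. Hence $\alpha$ is a seam.
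\end{proof}

\subsection{Recognizing the seams from the support}

Seams may be dense, so it is not immediate that they leave a trace in the topology of $\cX$. The next lemma is a case of a theorem of Blokh, Oversteegen and Tymchatyn on almost one-to-one maps~\cite{BOT06}. We include a short proof.

\begin{lem}\label{lem:open}
Let $f:\C\to\C$ be continuous with finite fibers. If the points $x$ with $f^{-1}(f(x))=\{x\}$ are dense, then $f$ is an open map.
\end{lem}

\begin{proof}
Let $M=\{(x,x')\in\C^2:x\ne x'\}$, and let $E\subset M$ be the relatively closed set where $f(x)=f(x')$. The first projection maps any compact subset of $E$, with finite fibers, onto a compact planar set with empty interior. Such a planar set has topological dimension at most $1$, and such a map cannot lower dimension~\cite[Theorems IV.3 and VI.7]{HW41}. Since $E$ is $\sigma$-compact, $\dim E\le1$.

By Alexander--Lefschetz duality~\cite[Section VIII.7]{Dol80}, $H_j(M,M\setminus E)\cong\check H_c^{4-j}(E)=0$ for $j\le2$. So $M\setminus E$ is path connected, and inclusion gives $H_1(M\setminus E)\cong H_1(M)\cong\mathbb Z$.

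The winding number of $f(x)-f(x')$ around $0$ defines a homomorphism $H_1(M\setminus E)\to\mathbb Z$. Join some $(x,x')$ to $(x',x)$ in $M\setminus E$, and then follow the same path with its coordinates exchanged. This loop has odd winding number. The homomorphism is therefore non-zero, hence injective.

Fix $x$. For small $r$, the loop $\theta\mapsto(x,x+re^{i\theta})$ avoids $E$ and is non-trivial in $H_1(M)$. So $f(\partial B_r(x))$ has non-zero winding number around $f(x)$, and $f(B_r(x))$ contains a neighborhood of $f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glue}]
By Lemma~\ref{lem:N}, $p$ is a closed continuous bijection from $p^{-1}(\Chat\setminus\cS)$ onto $\Chat\setminus\cS$. So it is a homeomorphism there, and $p^{-1}(\Chat\setminus\cS)\subset\cX^\circ$.

Conversely, let $x\in\cX^\circ$. Choose an open neighborhood $V$ of $x$, homeomorphic to $\C$, so small that $p(V)\ne\Chat$. By Lemma~\ref{lem:open}, $p|_V$ is open. Suppose that $p(x_1)=p(x_2)$ with $x_1\in V$ and $x_2\in\cX\setminus\{x_1\}$. Take disjoint open neighborhoods $V_1\subset V$ and $V_2$ of these points. Then $V_2\cap p^{-1}(p(V_1))$ is a non-empty open set with no lone point, which is impossible. So the open set $p(V)$ misses $N$, and $p(x)\notin\cS$.

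This proves the first statement and the equivalence of (a) and (b). Assume (b), and let $(\wt\eta_1,\wt\eta_2)$ be as in (c). This pair has the same $\cX,q_1,q_2$. So $p$ and $\wt p$ are both homeomorphisms, and $\wt\eta_i=\wt p\circ p^{-1}\circ\eta_i$.

Finally, suppose that there is a seam $\alpha$. Choose a homeomorphism $\Psi$ of $\Chat$ which is the identity outside a compact subset of $D$, preserves $D^+$ and $D^-$, and moves some $y\in\alpha$. Let $\wt\eta_i=\Psi\circ\eta_i$ on $\{\sigma_i=+1\}$ and $\wt\eta_i=\eta_i$ elsewhere. These curves are continuous. Away from $\alpha$, both are obtained by applying the same bijection of $\Chat\setminus\alpha$, and $\mu(\alpha)=0$ because $\alpha\subset N$. Hence they are Peano curves for the image measure, they have the same permuton, and $\wt\eta_1$ is tame. The times in~\eqref{eq:twosides} satisfy $\wt\eta_1(t^+)\ne\wt\eta_1(t^-)$, so (c) fails.
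\end{proof}

\begin{remark}\label{rem:segment}
Suppose that the curves have a common segment, so that $\eta_1(t)=\eta_2(c\pm t)$ on an open interval $I$. Then $\Sigma$ contains an open line segment over $I$, and no other point in the horizontal or vertical strip through it. Every continuous function with compact support in this segment belongs to $\mathcal A$. Thus $q_1(I)$ is an open subset of $\cX$ homeomorphic to an interval. By Theorem~\ref{thm:glue}, $\eta_1(I)\subset\cS$, and so $\mu(\cS)>0$.
\end{remark}

\section{The permuton determines the surface away from the seams}\label{sec:local}

\subsection{Two almost sure properties of an SLE-decorated sphere}

\begin{lem}\label{lem:exit}
There is a deterministic sequence $n_k\to\infty$ such that a.s.\ the following holds. Let $D$ be any bounded Jordan domain, $z\in D$, and $x_k$ vertices of $\mathcal G^{n_k}$ with $\eta(x_k)\to z$. Then the first position outside $D$ of the embedded walk from $x_k$ converges in law to the harmonic measure of $D$ seen from $z$.
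\end{lem}

\begin{proof}
Choose $n_k$ so that the convergence in Proposition~\ref{prop:rw} is almost sure for $K=\overline{B_R(0)}$ and every $R\in\mathbb N$. Given $D$, take $R$ with $\overline D\subset B_R(0)$. The steps of the embedded walk in $B_R(0)$ tend to zero uniformly, by continuity of $\eta$. Brownian motion from a point of $\partial D$ makes loops around this point in arbitrarily short times, so it immediately enters the exterior of $D$. The exit point from $D$ is therefore continuous at almost every Brownian path from $z$, and the claim follows.
\end{proof}

The next lemma is the recovery of the field from its measure due to Berestycki, Sheffield and Sun~\cite{BSS23}, in a form which can be applied after a random change of coordinates. Put
\[
A^h_\ep(z):=\gamma^{-1}\log\mu_h(B_\ep(z))-Q\log\ep .
\]

\begin{lem}\label{lem:field}
There are a constant $c_\gamma$ and a deterministic sequence $\ep_k\to0$ such that a.s., for every rational $r>0$, we have $A^h_{r\ep_k}\to h+c_\gamma$ as distributions on $\C\setminus\{0,1\}$.
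\end{lem}

\begin{proof}
Adding a continuous function $g$ to the field adds $g+o(1)$ to $A_\ep$, locally uniformly. So it suffices to treat $h^{\C}$. Its circle averages $h^{\C}_\ep$ converge to it as distributions. Let $W_\ep=A^{h^{\C}}_\ep-h^{\C}_\ep$.

The process $W_1$ is a translation equivariant function of the field modulo constants, so it is stationary and ergodic. It is square integrable, because the mass of a disk has finite moments of small positive and negative orders~\cite{BP24}. Also $W_\ep(\ep\,\cdot)$ has the law of $W_1$. Put $c_\gamma=\mathbb E W_1(0)$ and fix a disk $B$. Then $\mathbb E\|W_\ep-c_\gamma\|^2_{L^2(B)}$ is bounded. By the mean ergodic theorem, $(W_\ep-c_\gamma,f)\to0$ in mean square for each $f\in L^2(B)$.

Expanding in Dirichlet eigenfunctions of $B$, these two facts give $\mathbb E\|W_\ep-c_\gamma\|^2_{H^{-1}(B)}\to0$. A diagonal argument provides $\ep_k$.
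\end{proof}

\subsection{Proofs of Proposition~\ref{prop:local} and Theorem~\ref{thm:main}}

Let $\Omega$ be the set of pairs $(h,\eta)$ such that $h\in H^{-1}_{\rm loc}(\C)$, the curve $\eta$ is a tame Peano curve for $\mu_h$ with $\eta^{-1}(\infty)=\{0,1\}$, and the conclusions of Lemmas~\ref{lem:exit} and~\ref{lem:field} hold.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The maps $\eta:T\to V$ and $\wt\eta:T\to\wt V$ are closed continuous surjections with the same fibers. So $\phi$ is a homeomorphism. It sends $\mu_h|_V$ to $\mu_{\wt h}|_{\wt V}$, since both are images of Lebesgue measure on $T$.

\medskip\noindent\underline{\emph{Step 1: the conformal structure.}}
Let $D$ be a disk with center $z$ and closure in $V$. For large $n$, if $\eta(x)\in D$, then the time intervals of $x$ and of its neighbors in either $\mathcal G^n$ or $\wt{\mathcal G}^n$ lie in $T$. The map $\phi$ carries the corresponding cells of $\eta$, and their intersections, to those of $\wt\eta$. So $x$ has the same neighbors in the two graphs.

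Consequently $\phi$ maps the embedded walk for $\eta$, stopped on leaving $D$, to the embedded walk for $\wt\eta$, stopped on leaving $\phi(D)$. By Lemma~\ref{lem:exit}, $\phi$ sends the uniform measure on $\partial D$ to the harmonic measure of $\phi(D)$ seen from $\phi(z)$. Integrating the functions $w$ and $w^2$ shows that $\phi$ and $\phi^2$ have the mean value property. Thus both are harmonic:
\[
\partial\bar\partial\phi=0,\qquad 0=\partial\bar\partial(\phi^2)=2\,\partial\phi\,\bar\partial\phi .
\]
As $\partial\phi$ is holomorphic and $\bar\partial\phi$ is antiholomorphic, one of them vanishes identically on each component of $V$.

\medskip\noindent\underline{\emph{Step 2: the field.}}
Remove from $V$ the points $0,1$ and their preimages under $\phi$. Fix $\delta>0$ and cover what remains by small disks, on the closure of each of which $|\phi'|<r<e^\delta|\phi'|$ for some rational $r$. On such a disk $\phi(B_\ep(z))\subset B_{r\ep}(\phi(z))$ for small $\ep$, so
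\[
A_\ep^h\le A^{\wt h}_{r\ep}\circ\phi+Q\log r\le A^{\wt h}_{r\ep}\circ\phi+Q\log|\phi'|+Q\delta .
\]
Let $\ep=\ep_k\to0$ and then $\delta\to0$. Lemma~\ref{lem:field} gives $h\le\wt h\circ\phi+Q\log|\phi'|$ as distributions. The same argument for $\phi^{-1}$ gives the reverse inequality. The difference of the two sides is then an element of $H^{-1}_{\rm loc}(V)$ with finite support, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Sigma=\wt\Sigma$, the two pairs of curves have the same $\cX,q_1,q_2$. By Theorem~\ref{thm:glue},
\[
\eta_i^{-1}(\Chat\setminus\cS)=q_i^{-1}(\cX^\circ)=\wt\eta_i^{\,-1}(\Chat\setminus\wt\cS),
\]
and $\phi=\wt p\circ p^{-1}$ is a homeomorphism $\Chat\setminus\cS\to\Chat\setminus\wt\cS$ with $\phi\circ\eta_i=\wt\eta_i$. We may remove $\infty$ on both sides, because $p^{-1}(\infty)=q_1(\{0,1\})=\wt p^{\,-1}(\infty)$. Proposition~\ref{prop:local}, applied to $\eta_1,\wt\eta_1$ and $V=\C\setminus\cS$, gives the remaining claims in and before~\eqref{eq:main}. If $\cS=\emptyset$, then $\wt\cS=\emptyset$ and $\phi$ is a complex affine map, possibly composed with conjugation.
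\end{proof}

\section{Couplings without seams}\label{sec:noseam}

By Lemma~\ref{lem:N}, every point of a seam is multiple for both curves. So we only need to exclude arcs of common multiple points.

\begin{lem}\label{lem:arcs}
Almost surely, every arc made of multiple points of an SLE contains a basic arc. Consequently, two counterflow lines of one field whose angle difference is a fixed number outside $\pi\mathbb Z$ a.s.\ have no arc of common multiple points.
\end{lem}

\begin{proof}
By (\ref{f:tame}) and Baire's theorem, the arc has a subarc which lies in a basic arc. This subarc contains a smaller basic arc. The second claim follows from (\ref{f:arc}) and (\ref{f:merge}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noseam}]
\underline{\emph{Case~\ref{case:kappa}.}} By Lemma~\ref{lem:arcs}, a seam contains a basic arc of $\eta_1$, which in turn contains a basic arc of $\eta_2$. By (\ref{f:arc}), the latter has dimension both $1+2/\kappa_1$ and $1+2/\kappa_2$. This is impossible.

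\medskip\noindent\underline{\emph{Case~\ref{case:indep}.}} Choose one point on each basic arc of $\eta_1$. For Lebesgue-almost every $z$, the translates by $z$ of these countably many points are all simple for $\eta_2$. For such $z$, the pair $(\eta_1+z,\eta_2)$ has no seam, by Lemma~\ref{lem:arcs}. For each fixed $z$ this pair has the law of $(\eta_1,\eta_2)$ modulo parametrization. Fubini's theorem concludes.

\medskip\noindent\underline{\emph{Case~\ref{case:angle}.}} Enumerate the basic arcs $\alpha_j$ of $\eta_1$. Let $E_{j,\theta}$ be the event that all points of $\alpha_j$ are multiple for the counterflow line of $\wh h_2$ with angle $\theta$. It depends only on $\theta$ modulo $\pi$. By Lemma~\ref{lem:arcs}, a seam at angle $\theta$ forces some $E_{j,\theta}$ to occur, and $\mathbb P[E_{j,\theta}\cap E_{j,\theta'}]=0$ for distinct $\theta,\theta'\in[0,\pi)$. So, for each $j$, only countably many $\theta$ have $\mathbb P[E_{j,\theta}]>0$.

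\medskip\noindent\underline{\emph{Case~\ref{case:gauss}.}} For $\varrho=1$ this is Lemma~\ref{lem:arcs}. For $\varrho<1$ it suffices, by case~\ref{case:angle}, to show that the probability of a seam does not depend on $\theta$. If $|\varrho|<1$, the law of $(\wh h_1,\wh h_2+\chi\theta)$ does not depend on $\theta$. If $\varrho=-1$, rotate both curves by $e^{-ia}$. This replaces the fields $(\wh h_1,-\wh h_1+\chi\theta)$ by
\[
\big(\wh h',\,-\wh h'+\chi(\theta-2a)\big),\qquad \wh h':=\wh h_1(e^{ia}\cdot)-\chi a .
\]
Since $\wh h'$ has the law of $\wh h_1$ and rotations preserve seams, the claim follows.
\end{proof}

\section{A permuton which does not determine the decorated surface}\label{sec:counter}

In this section $\gamma^2=16/\kappa$, the field $\wh h$ is independent of $h$, and $\eta=\eta_1$ is its counterflow line.

\subsection{Excursions of the SLE on the two sides of a flow line}

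Let $Z=(L,R)$ record the quantum lengths of the left and right boundaries of $\eta([0,t])$. After multiplication by a constant, $Z$ is a Brownian excursion of duration one in the first quadrant, with unit variances and correlation $\rho=-\cos(\pi\gamma^2/4)\in(-1,1)$; see~\cite[Theorem 1.1]{MS19} and~\cite{GHMS17}. It is a Markov process. For $0<u<b<1$, the conditional law of its increments on $[u,b]$ given $Z|_{[0,u]}$ is absolutely continuous with respect to that of unconditioned correlated Brownian motion.

Call $\{s,t\}$, with $s\le t$, a \textbf{chord} if $L_s=L_t=\min_{[s,t]}L$ or $R_s=R_t=\min_{[s,t]}R$. By the mating of trees~\cite{DMS21,MS19}, almost surely
\begin{equation}\label{eq:chords}
\eta(s)=\eta(t)\quad\Longleftrightarrow\quad\text{$s$ and $t$ are linked by a finite chain of chords.}
\end{equation}

The time $U:=\tau_0$ is uniform on $[0,1]$ and independent of $Z$, since $0$ is a sample from $\mu_h$. Let $\beta$ be the flow line of angle zero from $0$. It lies in $\eta([U,1])$ and divides this set into two closed parts $H^+,H^-$, one on each side of $\beta$. These parts are determined by $\beta_0^L,\beta,\beta_0^R$, and their intersection has zero $\mu_h$-mass. The three flow lines miss the interiors of $H^+$, $H^-$ and $\eta([0,U])$.

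Let $X$ be the unique strong solution of the perturbed Tanaka equation
\begin{equation}\label{eq:sde}
X_U=0,\qquad dX_t=\mathbf 1_{\{X_t>0\}}\,dL_t-\mathbf 1_{\{X_t\le0\}}\,dR_t,\qquad t\in(U,1);
\end{equation}
see~\cite{Pro13} and~\cite[Theorem 1.7]{Bor23}. With a suitable labeling of the two sides, almost surely
\begin{equation}\label{eq:sides}
\eta(t)\in H^{\sgn X_t}\qquad\text{for almost every }t\in(U,1).
\end{equation}
This is the case $\theta=0$, $q=1/2$ of the identification by which Borga proves~\cite[Theorem 1.17]{Bor23}. It builds on~\cite[Proposition 3.2]{GHS16}; see also~\cite[Section 1]{ASY25}.

Let $\cI$ consist of $(0,U)$ and of the excursion intervals of $X$, that is, the components of $\{t\in(U,1):X_t\ne0\}$. The process $X$ is locally absolutely continuous with respect to Brownian motion. So its zero set is Lebesgue-null, and it takes both signs near each zero. By~\eqref{eq:sides}, the excursion intervals are exactly the maximal open subintervals of $(U,1)$ which $\eta$ maps into $H^+$ or into $H^-$. In the notation~\eqref{eq:OI}, put
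\[
O:=\bigcup_{I\in\cI}O_I(\eta).
\]
This open set depends only on $\wh h$. It has full $\mu_h$-mass and misses $\beta_0^L\cup\beta\cup\beta_0^R$.

\subsection{Construction of the second curve}

We resample $\eta$ on a family of cells in $O$ chosen by a conformally invariant rule. Let $\lambda_O$ be the density of hyperbolic area on the components of $O$. Let $\Pi$ be a Poisson process of unit intensity on $\C\times(0,\infty)$, independent of $(h,\wh h)$. For $k\ge1$ set
\[
P_k:=\{z\in O:\ (z,v)\in\Pi\text{ for some }v\le k\lambda_O(z)\}.
\]
Given $(h,\wh h)$, the set $P_k$ is the union of the first $k$ of a sequence of independent Poisson processes with hyperbolic area as intensity.

Say that $[\tau_z,\tau_w]$, with $\tau_z<\tau_w$, has \textbf{level} $k$ if $z,w\in P_k$, if $\eta([\tau_z,\tau_w])\subset O$, and if no point of $P_k$ is visited during $(\tau_z,\tau_w)$. Let $J$ have level $k$ and $J'$ have level $k'\ge k$. Then either $J'\subset J$ or their interiors are disjoint. So every interval which has a level lies in a maximal such interval. We call the maximal ones \textbf{selected}.

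The selected intervals have disjoint interiors and cover almost all of $[0,1]$. Indeed, if $\eta(t)\in O$, then $\eta$ maps a compact interval around $t$ into $O$. For large $k$ this interval contains finitely many hitting times of $P_k$, including some on each side of $t$. So $t$ lies in an interval of level $k$.

\begin{lem}\label{lem:stable}
Condition on $\Pi$, and fix the first coordinates $z,w$ of two of its points. Almost surely, if $J=[\tau_z,\tau_w]$ is selected, then resampling $J$ changes neither $\cI$, nor $O$, nor the family of selected intervals. The operation ``resample $J$ if it is selected'' preserves the law of $\wh h$.
\end{lem}

\begin{proof}
Let $\wh h',\eta'$ be the resampled field and curve. The fields agree off the compact set $\eta(J)\subset O$, which misses $\beta_0^L,\beta,\beta_0^R$. Apply (\ref{f:local}) to complements of finite unions of closed rational squares. It shows that these three flow lines, and hence $H^\pm$, are unchanged.

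We have $\eta'=\eta$ off $J$ and $\eta'(J)=\eta(J)$, and $J$ lies in one interval of $\cI$. So $\cI$, $O$ and the sets $P_k$ are unchanged, and $J$ keeps its levels. Any interval which contains $J$, or whose interior misses $J$, has the same levels for $\eta$ and $\eta'$. For either curve, every other interval with a level lies in $J$. So the selected intervals are the same.

The pair $(\wh h,\wh h')$ is exchangeable. Hence a.s.\ $J$ is selected for $\wh h$ if and only if it is selected for $\wh h'$, and the last claim follows.
\end{proof}

Given $\Pi$, enumerate the pairs $(z,w)$ and apply the operation of Lemma~\ref{lem:stable} to each in turn. Each selected interval is resampled once. The curve obtained after each step has the same joint law with $h$ as $\eta$. The spherical diameters of the selected cells tend to zero, so these curves converge uniformly. Their limit $\eta_2$ is therefore an SLE$_\kappa$. The field $h$ is used only to parametrize the curves, so the pair $(\eta_1,\eta_2)$ is independent of $h$.

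Given $(h,\wh h,\Pi)$, the curve $\eta_2$ equals $\eta_1$ off the selected intervals. On them it consists of independent curves with the laws described in (\ref{f:markov}).

\begin{lem}\label{lem:null}
Almost surely, $\mu_h(\cS)=0$.
\end{lem}

\begin{proof}
The interiors of the selected cells have full mass, so it suffices to show that they contain no chart of a seam. Consider the step at which a cell $C$ is resampled, and let $\wh h,\wh h'$ be the fields before and after this step. In the interior of $C$, their counterflow lines have the same segments as $\eta_1$ and $\eta_2$.

Fix a disk $B$ with rational center and radius, and let $B'$ be the concentric disk of twice the radius. Work on the event that $\overline{B'}$ lies in the interior of $C$. Given $\wh h$, the field $\wh h'|_{B'}$ is the restriction of a GFF on a larger domain, by (\ref{f:markov}). Its conditional law is thus absolutely continuous with respect to the law of the restriction of a whole-plane GFF modulo $2\pi\chi\mathbb Z$. So on this event the law of $(\wh h|_{B'},\wh h'|_{B'})$ is absolutely continuous with respect to that of two independent fields. By (\ref{f:local}) and case~\ref{case:indep} of Theorem~\ref{thm:noseam}, there is a.s.\ no seam with chart in $B$.
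\end{proof}

\subsection{The permuton does not see the sides of the excursions}

Let $c=\sqrt{1-\rho^2}$. Define $B$ and $G$ on $[U,1)$ by $B_U=G_U=0$ and
\[
c\,dB=\mathbf 1_{\{X>0\}}(dR-\rho\,dL)+\mathbf 1_{\{X\le0\}}(dL-\rho\,dR),\qquad dG=\sgn(X)\,dB .
\]
On each excursion interval, the increments of $Z$ are those of $(|X|,\rho|X|+cB)$, with the coordinates exchanged if $X<0$. Hence
\[
Y:=\big(U,\ Z|_{[0,U]},\ |X|,\ B\big)
\]
determines $\cI$ and, on each $I\in\cI$, the increments of $Z$ up to exchange of $L$ and $R$.

\begin{lem}\label{lem:Y}
The conditional law of $\perm$ given $(h,\wh h)$ is a.s.\ a function of $Y$.
\end{lem}

\begin{proof}
Let $I=(a,b)\in\cI$. Since $Z$ starts and ends at the origin, a time $t\in I$ forms a chord with a time outside $I$ exactly when $L$ or $R$ attains at $t$ its minimum over $[a,t]$ or over $[t,b]$. This condition, like the set of chords inside $I$, depends only on the increments of $Z$ on $I$ and is symmetric in $L$ and $R$. By~\eqref{eq:chords}, $Y$ thus determines the set $T=\eta^{-1}(O)$ and the relation $\eta(s)=\eta(t)$ on $T$.

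Take two realizations, outside a fixed null set, with the same $Y$. By Proposition~\ref{prop:local}, there is a homeomorphism $\phi:O\to\wt O$, conformal or anticonformal on each component, with $\wt\eta=\phi\circ\eta$ on $T$. It preserves hyperbolic area, so we can couple the Poisson processes with $\wt P_k=\phi(P_k)$ for all $k$. The selected intervals then agree.

Each selected cell lies in one component of $O$, and $\phi$ maps it, with its marked points, to the corresponding cell of $\wt\eta$. By the covariance in (\ref{f:markov}), we can also couple the resampled curves so that $\wt\eta_2=\phi\circ\eta_2$ on every selected interval. The two permutons are then equal.
\end{proof}

It remains to show that the signs of the excursions stay random given $Y$, although $Z$ must return to the origin.

\begin{lem}\label{lem:atoms}
Almost surely, the conditional law of $Z$ given $Y$ has no atoms.
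\end{lem}

\begin{proof}
Fix rationals $0<a<b<1$. Let $E$ be the event that $U<a$ and $X$ has a zero in $(a,b)$. These events are determined by $Y$, and their union has probability one. Also $G_a$ is a function of $(U,Z)$. So it suffices to show that on $E$ the conditional law of $G_a$ given $Y$ has no atoms.

\medskip\noindent\underline{\emph{Step 1: unconditioned Brownian motion.}}
Suppose first that, after time $U$, the process $Z$ evolves as an unconditioned correlated Brownian motion. By L\'evy's characterization, $(X,B)$ is then a standard planar Brownian motion given $(U,Z|_{[0,U]})$. Let
\[
\mathcal H_0:=\sigma\big(U,\ Z|_{[0,U]},\ (|X|,B)|_{[U,b]}\big).
\]
Given $\mathcal H_0$, the signs $\epsilon_I$ of the excursions which start before $b$ are independent and uniform.

Let $J$ be $(U,a)$ or $(a,b)$, and put $S_J=\sum_{I\subset J}\epsilon_I\,\Delta_IB$. The sum runs over excursion intervals in order of decreasing length, and $\Delta_IB$ is the increment of $B$ on $I$. Given $\mathcal H_0$, the characteristic function of $S_J$ is $\psi(\xi)=\prod_{I\subset J}\cos(\xi\,\Delta_IB)$. Averaging over $B$ gives
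\[
\mathbb E\big[\psi(\xi)^2\ \big|\ U,|X|\big]=\prod_{I\subset J}\frac{1+e^{-2\xi^2|I|}}2\le(3/4)^{n(\xi)},
\]
where $n(\xi)$ counts the intervals $I\subset J$ with $|I|\ge\xi^{-2}$. As $|\xi|\to\infty$, the ratio $n(\xi)/|\xi|$ tends to a positive constant times the local time of $X$ at zero in $J$. This local time is a.s.\ positive on $E$. So $\psi\in L^2(\mathbb R)$ a.s.\ on $E$, and $S_J$ has a conditional density.

Condition further on the signs of $X_a$ and $X_b$. Then $G_a$ and $G_b-G_a$ are translates of the independent variables $S_{(U,a)}$ and $S_{(a,b)}$. Thus $(G_a,G_b)$ has a density in $\mathbb R^2$. It follows that on $E$ the variable $G_a$ has a conditional density given
\[
\mathcal H:=\mathcal H_0\vee\sigma(X_b,G_b).
\]

\medskip\noindent\underline{\emph{Step 2: the excursion in the quadrant.}}
On $\{U<a\}$, the true law of $(U,Z|_{[0,b]})$ is absolutely continuous with respect to the law in Step 1. So $G_a$ still has a conditional density given $\mathcal H$ on $E$. From the definitions,
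\[
d(L+R)=(1+\rho)\sgn(X)\,dX+c\,dB,\qquad d(L-R)=(1-\rho)\,dX-c\,dG .
\]
By Tanaka's formula, $\int\sgn(X)\,dX$ is a function of $|X|$. Hence $Z_b$ is $\mathcal H$-measurable. By the Markov property of $Z$, conditioning also on $Z|_{[b,1]}$ does not change the conditional law of $G_a$.

By strong uniqueness for~\eqref{eq:sde}, the pair $(X_b,Z|_{[b,1]})$ determines $X$ and the increments of $B$ after time $b$. So on $E$ the variable $Y$ is measurable with respect to $\mathcal H\vee\sigma(Z|_{[b,1]})$. The conditional law of $G_a$ given $Y$ is therefore a mixture of laws with densities, and it has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The first assertion follows from Lemma~\ref{lem:null} and Remark~\ref{rem:segment}. By Lemma~\ref{lem:Y}, $\perm$ and $Z$ are conditionally independent given $Y$. By Lemma~\ref{lem:atoms}, the conditional law of $Z$ given $(Y,\perm)$ has no atoms. The same then holds for its conditional law given $\perm$, which is a mixture of these laws. Finally, $(\C,h,\infty,\eta_1)$, viewed up to complex conjugation, determines $Z$ up to one global exchange of $L$ and $R$. So its conditional law given $\perm$ has no atoms either.
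\end{proof}

\end{document}
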